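\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\counterwithout{subsection}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\arabic{subsection}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\rL}{\mathbf L}
\newcommand{\rV}{\mathbf V}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\LM}{\mathbf{LM}}
\newcommand{\Eo}{\mathsf E_0}
\newcommand{\dP}{\mathbb P}
\newcommand{\dB}{\mathbb B}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dn}{2^\omega}
\newcommand{\res}{{\restriction}}
\newcommand{\sq}{\subseteq}
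\newcommand{\inv}{\operatorname{inv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{The Leibniz--Mycielski axiom does not imply\\ definable wellordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A forcing notion of Jensen's type yields a model of $\ZFC$ in which any two
sets are distinguished by an ordinal definable property (the
Leibniz--Mycielski axiom), although the reals have no ordinal definable
wellordering. This solves a problem of Enayat. In the same model,
second-order equivalent countable structures are isomorphic, and every
non-empty definable compact Hausdorff space has a definable point. A second
model satisfies the Leibniz--Mycielski axiom and has no wellordering of the
universe definable from any parameter.
\end{abstract}

{\small\tableofcontents}

\subsection{Introduction}

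A definable wellordering is useful in two ways. It selects an element in each
non-empty definable set, and it tells any two objects apart. Kanovei and
Lyubetsky \cite{KLbasis} proved that, within the analytical hierarchy, the
first consequence (the full basis theorem) does not bring the wellordering
back. For unrestricted definability it does: if every non-empty ordinal
definable ($\OD$) set has an $\OD$ element then $\rV=\OD$, as one sees from the
set of all non-$\OD$ sets of the least possible rank. For the set universe as a
whole, the question therefore concerns the second consequence.

That consequence was isolated by Mycielski \cite{myc}. The
\emph{Leibniz--Mycielski axiom} $\LM$ says that for any sets $x\ne y$ there are
an ordinal $\alpha$ and a parameter-free formula $\varphi$ such that
$x,y\in\rV_\alpha$ and $\rV_\alpha\models\varphi(x)\land\neg\varphi(y)$.
A completion of $\ZF$ contains $\LM$ iff it has a model in which distinct
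elements have distinct types, see \cite{enaL}. By a theorem of Enayat
\cite[Theorem 2.1]{ena}, $\LM$ is equivalent over $\ZF$ to the existence of a
parameter-free definable injection of the universe into the class of sets of
ordinals.

The axiom $\rV=\OD$ implies both $\LM$ and the axiom of choice, and neither of
these two implies the other \cite{ena}. Do they together imply $\rV=\OD$?
Enayat discussed this problem with Solovay in 2002, and it is recorded as open
by Enayat and Kanovei \cite{EK}. The answer is negative.

\begin{theorem}\label{mt}
There is a CCC generic extension $\rL[d]$ of $\rL$ by a real $d\in\dn$ in which
$\LM$ holds and the reals have no $\OD$ wellordering. More precisely, the
following is true in $\rL[d]$:
\begin{enumerate}
\item[\rm(I)] there is a parameter-free definable injection of the universe
into $\Ord\times\dn$;
\item[\rm(II)] every lightface analytical equivalence relation on $\dn$ is
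reduced to equality on $\dn$ by a lightface analytical map; second-order
equivalent countable structures are isomorphic; and every complete second-order
sentence is categorical;
\item[\rm(III)] a parameter-free definable function chooses a point in each
non-empty compact Hausdorff space, and hence an ultrafilter in each
non-trivial Boolean algebra;
\item[\rm(IV)] the $\Eo$-class of $d$ is a $\varPi^1_2$ set with no $\OD$
elements.
\end{enumerate}
\end{theorem}

The main claim follows from (I) and (IV). Indeed a pair in $\Ord\times\dn$ is
easily coded by a set of ordinals, so (I) gives $\LM$ by Enayat's theorem,
while (IV) rules out an $\OD$ wellordering of the reals. In (II), vocabularies
are finite, and a sentence is \emph{complete} if all its models are
second-order equivalent.

The model $\rL[d]$ has a wellordering definable from $d$. One might expect
$\LM$ always to give a wellordering definable from \emph{some} parameter. This
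fails too.

\begin{theorem}\label{mt2}
If $\ZFC$ is consistent then so is $\ZFC$ together with the following:
\begin{enumerate}
\item[\rm(I)] $\LM$;
\item[\rm(II)] $\rV\ne\OD(a)$ for every set $a$;
\item[\rm(III)] every countable set of ordinals is constructible.
\end{enumerate}
\end{theorem}

\subsection{Comments}

The usual models of $\rV\ne\OD$ violate $\LM$. This is the case for the Cohen
extension of $\rL$ \cite{ena}, and for the extension by two Sacks reals
\cite{GL}. Enayat suggested the extension by a single Sacks real as a
candidate, but Solovay found in it an $\OD$ pair of indiscernible sets. Enayat
and Kanovei \cite{EK} proved this result and its analogue for the forcing by
all $\Eo$-large perfect sets. The indiscernible sets are built by a
transfinite recursion which exploits the abundance of generic reals in the
extension.

Jensen's construction \cite{jen} removes such abundance. Kanovei and Lyubetsky
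\cite{KLE} gave an $\Eo$-invariant version of it, in which the generic reals
form a single $\Eo$-class $D$. Item (IV) of Theorem~\ref{mt}, taken alone, is
their result. They used Silver trees and noted that $\Eo$-large trees would
also do; see also \cite{GKL}. For our purpose the difference is essential. With
Silver trees, the two halves of $D$ determined by the parity of the number of
changed digits are indiscernible. With $\Eo$-large trees one can arrange that
\emph{every} $\OD$ equivalence relation on $D$ is locally either equality or
trivial, and this leads to $\LM$. The combinatorial fact involved,
Lemma~\ref{graph}, is a variant of the canonization theorem of Kanovei, Sabok
and Zapletal \cite[Theorem 7.1]{KSZ}. Lemma~\ref{hind} is in the spirit of
known results on preservation of P-points, see \cite{zap}. We prove both
lemmas.

The two statements on second-order logic in Theorem~\ref{mt}(II) were derived
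from $\rV=\rL$ by Ajtai \cite{ajt} and by Solovay respectively, by means of the
canonical wellordering. See Saarinen, V\"a\"an\"anen and Woodin \cite{SVW} for
the history and recent results. Item (III) can be viewed as a definable
counterpart of the Halpern--L\'evy theorem \cite{HL} that the prime ideal
theorem does not imply choice.

Theorem~\ref{mt2} needs another method, since the symmetry must survive at
arbitrarily large cardinals. We attach generic colours to the classes of every
invariant equivalence relation, and record the colours by almost disjoint
coding \cite{JS}. The chain condition is proved as in Baumgartner's theorem on
iterations of linked forcings \cite{bau}, with the Engelking--Kar\l{}owicz
device \cite{EKa}. Invariant information is made $\OD$ by a coding of
McAloon's type \cite{mca}. A related result, on a question of Hamkins, was
announced by Holy, Palmer and Schilhan \cite{HPS}: G\"odel--Bernays set theory
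with choice for sets is consistent with a class linear ordering of the universe
and no class wellordering. That statement allows undefinable classes, whereas
$\LM$ concerns definable ones and asks for more than a linear ordering.

\subsection{The structure of the paper}

\textbf{Chapter~\ref{ch1}} introduces cubes, the perfect sets used as forcing
conditions, and proves three canonization lemmas. \textbf{Chapter~\ref{ch2}}
defines the first model and establishes its properties.
\textbf{Chapter~\ref{ch3}}, which does not depend on the first two, constructs
a symmetric forcing notion at an uncountable cardinal. In
\textbf{Chapter~\ref{ch4}} a proper class of these is combined into the second
model.

We fix a parameter-free definable function $\Psi$ such that, for every set $a$,
the values $\Psi(\nu,a)$, $\nu\in\Ord$, are exactly the $\OD(a)$ sets. Sets
$x,y$ are \emph{discernible over $a$} if some $\OD(a)$ set contains exactly one
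of them. Either one can be made the member, by taking a complement in a large
$\rV_\alpha$. \emph{Discernible} means discernible over $\varnothing$.

\begin{lemma}\label{dis}
If any two distinct sets are discernible then $\LM$ holds.
\end{lemma}
\begin{proof}
List the $\OD$ subsets of $\rV_{\alpha+1}$ in their canonical order as
$X^\alpha_\nu$, $\nu<\nu_\alpha$. Send a set $x$ of rank $\alpha$ to the pair
$\langle\alpha,\{\nu:x\in X^\alpha_\nu\}\rangle$. This map is definable and
injective, so Enayat's theorem applies.
\end{proof}

\section{Cubes}\label{ch1}

This chapter contains the descriptive set theory needed for the first model.
No forcing is involved.

\subsection{Cubes and fusion}

Let $\Gamma$ be the set of finite subsets of $\omega$, viewed as a subgroup of
$\dn$ under addition mod $2$. Thus $x\mathrel{\Eo}y$ iff $x+y\in\Gamma$. For
non-empty $\sigma,\tau\in\Gamma$ write $\sigma<\tau$ if $\max\sigma<\min\tau$.

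\begin{definition}
The \emph{cube} with \emph{base point} $x\in\dn$ and \emph{blocks}
$\sigma_0<\sigma_1<\dots$ is the perfect set
\[
\textstyle S=\{x+\sum_{n\in a}\sigma_n:a\sq\omega\}.
\]
Let $\Gamma_S$ be the group of finite sums of blocks. A \emph{translate} of $S$
is a set $\gamma+S$, $\gamma\in\Gamma$. A \emph{piece} of $S$ is a non-empty
set of the form $\{y\in S:u\subset y\}$, $u\in2^{<\omega}$.
\end{definition}

The following facts are immediate.
\begin{enumerate}
\item[(C1)] Translates and pieces of cubes are cubes. If $S'$ is a piece of $S$
then $\Gamma+S'=\Gamma+S$.
\item[(C2)] If $y,y+\gamma\in S$ with $\gamma\in\Gamma$, then
$\gamma\in\Gamma_S$. Hence two translates of $S$ are equal or disjoint, and
$S'\sq S$ implies $\Gamma_{S'}\sq\Gamma_S$.
\item[(C3)] If countably many closed sets cover $S$ then one of them includes a
piece of $S$, by the Baire category theorem.
\item[(C4)] The map $a\mapsto x+\sum_{n\in a}\sigma_n$ is a homeomorphism of
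$\dn$ onto $S$. It carries $\Eo$ onto $\Eo\res S$, and cubes onto subcubes of
$S$.
\end{enumerate}

\begin{definition}
A \emph{fusion sequence} consists of cubes $S_0\supseteq S_1\supseteq\dots$ and
non-empty sets $\rho_n\in\Gamma_{S_n}$ such that all points of $S_{n+1}$ agree
on $[0,\max\rho_n]$. Then $\rho_0<\rho_1<\dots$, and $\bigcap_nS_n$ is a
singleton $\{x\}$. The \emph{limit} of the sequence is the cube with base point
$x$ and blocks $\rho_n$. We let $\Sigma_n$ be the finite group generated by
$\rho_0,\dots,\rho_{n-1}$.
\end{definition}

If $k\ge n$ then $\rho_k\in\Gamma_{S_n}$. It follows that the limit $T$
satisfies
\begin{equation}\label{fus}
T\sq\Sigma_n+S_n\quad\text{for all }n.
\end{equation}

\begin{lemma}\label{cover}
Let $\mathcal P$ be a family of cubes closed under translates and pieces, and
let $\mathcal D_k$, $k<\omega$, be open dense subsets of
$\langle\mathcal P,\sq\rangle$. Then every $S\in\mathcal P$ includes a cube $T$
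such that $\Gamma+T\sq\bigcup\mathcal D_k$ for all $k$.
\end{lemma}
\begin{proof}
Let $\Gamma=\{\gamma_i:i<\omega\}$ and $S_0=S$. Given $S_n\in\mathcal P$, let
$\rho_n$ be its first block. Shrink $S_n$ finitely many times inside
$\mathcal P$ to get a next term $S_{n+1}$ with
$\gamma_i+\sigma+S_{n+1}\in\mathcal D_k$ for all $i,k\le n$ and
$\sigma\in\Sigma_{n+1}$. The limit is as required by \eqref{fus}.
\end{proof}

\begin{corollary}\label{borel}
Every non-meager Borel subset of a cube $S$ includes a cube. Every Borel map
$f:S\to\dn$ is continuous on a subcube of $S$.
\end{corollary}
\begin{proof}
By (C4) and the Baire property, it suffices to find a cube inside a given
comeager subset of $\dn$. Apply Lemma~\ref{cover} to the family of basic
clopen sets.
\end{proof}

\subsection{Three canonization lemmas}

In this section $S$ is a cube and $f:\dn\to\dn$ is a Borel map. The first lemma
will eliminate unwanted generic reals.

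\begin{lemma}\label{uniq}
There is a cube $T\sq S$ such that either $f(x)\in\Gamma+x$ for all $x\in T$,
or $f(x)\notin\Gamma+T$ for all $x\in T$.
\end{lemma}
\begin{proof}
By Corollary~\ref{borel}, we may assume that $f$ is continuous on $S$ and that
$f(x)\notin\Gamma+x$ for all $x\in S$. We build a fusion sequence of pieces of
$S=S_0$. Given $S_n$, let $\rho_n$ be its first block and pick $x\in S_n$. For
each $\sigma\in\Sigma_{n+1}$ choose $m_\sigma>\max\rho_n$ with
$f(x+\sigma)(m_\sigma)\ne x(m_\sigma)$. Let $S_{n+1}\sq S_n$ be a piece
containing $x$, so small that its points agree up to the largest $m_\sigma$,
and $f(y+\sigma)(m_\sigma)=f(x+\sigma)(m_\sigma)$ for all $y\in S_{n+1}$ and
$\sigma\in\Sigma_{n+1}$.

No $m_\sigma$ lies in a block of the limit $T$, so all points of $T$ take the
value $x(m_\sigma)$ at $m_\sigma$. By \eqref{fus}, if $y\in T$ then $f(y)$
differs from every point of $T$ at some position above $\max\rho_n$. As $n$ is
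arbitrary, $f(y)\notin\Gamma+T$.
\end{proof}

The second lemma will provide a definable ultrafilter on $\omega$.

\begin{lemma}\label{hind}
If $A\sq\omega$ is infinite then there are a cube $T\sq S$, an infinite set
$B\sq A$ and $j<2$ such that $f(x)(n)=j$ for all $x\in T$ and $n\in B$.
\end{lemma}
\begin{proof}
By Corollary~\ref{borel} and (C4), assume that $S=\dn$ and $f$ is continuous.
Thin out $A$ so that $c(\sigma)=\lim_{n\in A}f(\sigma)(n)$ exists for each
$\sigma\in\Gamma$. By Hindman's finite unions theorem \cite{hin}, there are
$\tau_0<\tau_1<\dots$ and $j<2$ such that $c=j$ on all non-empty finite sums of
the $\tau_i$.

Suppose that $\rho_0<\dots<\rho_{k-1}$ have been chosen among
$\tau_1,\tau_2,\dots$, and let $\Sigma_k$ be the group they generate. Pick
$n_k\in A$, larger than the earlier $n_i$, with $f(\tau_0+\sigma)(n_k)=j$ for
all $\sigma\in\Sigma_k$. By continuity, there is $l$ such that $f(y)(n_k)=j$
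whenever $y$ agrees below $l$ with one of these points $\tau_0+\sigma$. Let
$\rho_k$ be a later $\tau_i$ with $\min\tau_i\ge l$. The cube with base point
$\tau_0$ and blocks $\rho_k$, and the set $B=\{n_k:k<\omega\}$, are as
required.
\end{proof}

The third lemma is the source of $\LM$.

\begin{lemma}\label{graph}
Let $R\sq\Eo$ be a Borel graph on $\dn$. There is a cube $T\sq S$ such that
either $R$ has no edges inside $T$, or any two $\Eo$-equivalent points of $T$
are joined by an $R$-path inside $T$.
\end{lemma}
\begin{proof}
By (C4), assume that $S=\dn$. Suppose first that for some basic clopen set $N$,
the Borel set of points of $N$ with no neighbour in $N$ is non-meager. Any cube
included in that set satisfies the first alternative.

Suppose that there is no such $N$. For $\rho\in\Gamma\setminus\{0\}$ let
$X_\rho=\{x:x\mathrel R(x+\rho)\}$. Fix a comeager set $C$ on which each
$X_\rho$ agrees with an open set. For every basic clopen $N$ there is
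$\rho\in\Gamma_N\setminus\{0\}$ with $X_\rho\cap N$ non-meager, and hence a
basic clopen $N'\sq N$ with $N'\cap C\sq X_\rho$. So we can build a fusion
sequence of basic clopen sets with $S_{n+1}\cap C\sq X_{\rho_n}$. Shrinking
further at each step, as in Lemma~\ref{cover}, we make sure that the limit $T$
is included in $C$.

We show by induction that $y+\Sigma_n$ is connected for all $y\in T$. The set
$y+\Sigma_{n+1}$ consists of two cosets of $\Sigma_n$. By \eqref{fus} it
contains a point $y'\in S_{n+1}$, and the edge between $y'$ and $y'+\rho_n$
joins the two cosets. By (C2), the second alternative follows.
\end{proof}

Fix a recursive enumeration of $\Gamma$, so that a real can also be read as a
subset of $\Gamma$. Let $R_f$ be the graph which joins $x$ to $x+\sigma$, where
$\sigma\ne0$, iff $\sigma\in f(x)$ or $\sigma\in f(x+\sigma)$.

\begin{definition}
A cube $T$ and an infinite set $B\sq\omega$ \emph{settle} $f$ if they satisfy
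the conclusions of Lemmas \ref{uniq} and \ref{hind} for $f$, and the conclusion
of Lemma~\ref{graph} for $R_f$.
\end{definition}

This is a $\varPi^1_1$ property of the codes, hence it is absolute. The
conclusions of the first two lemmas pass to subcubes. Applying the three lemmas
in order, we obtain:

\begin{corollary}\label{settle}
For any $S$, $f$ and infinite $A\sq\omega$, there are a cube $T\sq S$ and an
infinite set $B\sq A$ which settle $f$.\qed
\end{corollary}

\section{The first model}\label{ch2}

The forcing notion is generated by an $\omega_1$-tower of cubes in $\rL$, which
settles all Borel maps and seals all maximal antichains. As usual, Borel sets
and maps are identified with their codes.

\subsection{The forcing notion}

\textbf{We argue in $\rL$.} Let
$\langle\mathcal A_\alpha\rangle_{\alpha<\omega_1}$ be the canonical
$\varDelta_1^{\HC}$ diamond sequence: for every
$\mathcal A\sq\rL_{\omega_1}$, the set
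$\{\alpha:\mathcal A\cap\rL_\alpha=\mathcal A_\alpha\}$ is stationary. Fix a
$\varDelta_1^{\HC}$ list $\langle S^\alpha,f^\alpha\rangle$, $\alpha<\omega_1$,
in which every pair of a cube and a Borel map occurs unboundedly often.

\begin{definition}\label{tower}
We define cubes $T_\alpha$ and infinite sets $A_\alpha\sq\omega$ for
$\alpha<\omega_1$, starting with $T_0=\dn$ and $A_0=\omega$. If $\alpha>0$ then
let $\dP_\alpha$ consist of all translates of pieces of the cubes $T_\beta$,
$\beta<\alpha$. Let $\langle T_\alpha,A_\alpha\rangle$ be the $<_{\rL}$-least
pair such that:
\begin{enumerate}
\item[(a)] $T_\alpha\sq\Gamma+T_\beta$, and $A_\alpha\setminus A_\beta$ is
finite, for all $\beta<\alpha$;
\item[(b)] if $\mathcal A_\alpha$ is a pre-dense subset of $\dP_\alpha$ then
$\Gamma+T_\alpha\sq\bigcup\mathcal A_\alpha$;
\item[(c)] if $S^\alpha\in\dP_\alpha$ then $T_\alpha\sq S^\alpha$, and
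$T_\alpha,A_\alpha$ settle $f^\alpha$.
\end{enumerate}
Let $\dP=\bigcup_\alpha\dP_\alpha$, ordered by inclusion.
\end{definition}

By (C1) and (C3) we have:
\begin{enumerate}
\item[$(*)$] if $S$ is a translate of a piece of $T_\beta$, and a cube $T$
satisfies $T\sq\Gamma+T_\beta$, then $S$ includes a translate of a piece of
$T$.
\end{enumerate}

\begin{lemma}\label{exist}
The construction can be carried out, and the resulting sequence is
$\varDelta_1^{\HC}$.
\end{lemma}
\begin{proof}
At step $\alpha$, each set $\{S\in\dP_\alpha:S\sq\Gamma+T_\beta\}$,
$\beta<\alpha$, is open dense in $\dP_\alpha$ by (a) and $(*)$. If
$\mathcal A_\alpha$ is pre-dense then the set of conditions included in a
member of $\mathcal A_\alpha$ is open dense as well. Lemma~\ref{cover} gives a
cube $T'$ satisfying the requirements on $T_\alpha$ in (a) and (b). Every
subcube of a translate of $T'$ satisfies them too. Let $A'$ be an infinite set
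almost included in all $A_\beta$, $\beta<\alpha$. If $S^\alpha\in\dP_\alpha$
then, by $(*)$, $S^\alpha$ includes a translate of a piece of $T'$, and we
apply Corollary~\ref{settle} to that cube and $A'$.

Conditions (a), (b), (c) are $\varPi^1_1$ in the codes of countable objects, so
they are $\varDelta_1^{\HC}$. The usual evaluation of a recursion with
$<_{\rL}$-least choices gives the second claim.
\end{proof}

It follows from $(*)$ that, for every $\alpha$, the conditions included in
$\Gamma+T_\alpha$ are dense in $\dP$.

\begin{lemma}\label{ccc}
$\dP$ is CCC.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be a maximal antichain. For club many $\alpha$ we have
$\dP\cap\rL_\alpha=\dP_\alpha$, and $\mathcal A\cap\dP_\alpha$ is pre-dense in
$\dP_\alpha$. Pick such an $\alpha$ with
$\mathcal A\cap\dP_\alpha=\mathcal A_\alpha$. Every condition extends to one
included in $\Gamma+T_\alpha$. By (b) and (C3), the latter has a piece included
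in a member of $\mathcal A_\alpha$. Thus $\mathcal A_\alpha$ is pre-dense in
$\dP$, and $\mathcal A=\mathcal A_\alpha$.
\end{proof}

\subsection{Generic reals}

Let $G\sq\dP$ be generic over $\rL$, and let $d$ be the only real in
$\bigcap G$. Let $S\in\dP$. Densely many conditions are included in a translate
of $S$, by (C1) and (C3). By (C2), each of them is included in $S$ or disjoint
from $S$. Therefore $G=\{S\in\dP:d\in S\}$ and $\rL[G]=\rL[d]$. By
Lemma~\ref{ccc}, every real in $\rL[d]$ has the form $f(d)$ for a Borel map $f$
coded in $\rL$. By \ref{tower}(c) and genericity,
\begin{enumerate}
\item[$(\dag)$] if $f$ is a Borel map coded in $\rL$ and $d\in S\in\dP$, then
there is $\alpha$ such that $d\in T_\alpha\sq S$ and $T_\alpha,A_\alpha$ settle
$f$.
\end{enumerate}

Put $D=\Gamma+d$. Translations are automorphisms of $\dP$, so \emph{every
$e\in D$ is $\dP$-generic over $\rL$, and $\rL[e]=\rL[d]$}. For each $S\in\dP$
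we have $d\in\Gamma+S$, hence $D\cap S$ is infinite. \textbf{Until the end of
the chapter we argue in $\rL[d]$.}

\begin{lemma}\label{class}
$D=\bigcap_{\alpha<\omega_1}(\Gamma+T_\alpha)$. Hence $D$ is $\varPi^1_2$. No
element of $D$ is $\OD$.
\end{lemma}
\begin{proof}
The inclusion $\sq$ holds by density. Let $x=f(d)$ belong to the intersection,
and take $\alpha$ as in $(\dag)$. The second alternative of Lemma~\ref{uniq}
fails for $T_\alpha$, since $f(d)\in\Gamma+T_\alpha$. Hence $x\in\Gamma+d$. By
Lemma~\ref{exist}, $D$ is $\varPi_1^{\HC}$, that is, $\varPi^1_2$.

Suppose that $e\in D$ is $\OD$. Some $S\in\dP$ containing $e$ forces that the
generic real equals $\Psi(\nu,\varnothing)$, for a fixed $\nu$. If $\sigma$ is
a block of $S$ then $e+\sigma$ is another generic real in $S$ with the same
extension. This is a contradiction.
\end{proof}

\subsection{Complete invariants}

\begin{theorem}\label{dich}
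Let $F$ be an $\OD$ equivalence relation on $D$. There is $S\in\dP$ with
$d\in S$ such that, on $D\cap S$, the relation $F$ either is equality or has a
single class.
\end{theorem}
\begin{proof}
The real $\{\sigma\in\Gamma:d\mathrel F(d+\sigma)\}$ is equal to $f(d)$ for a
Borel map $f$ coded in $\rL$. Some $S_0\in G$ forces this, with $F$ represented
by its definition. Each $e\in D\cap S_0$ is generic and generates the same
model, in which the definition still gives $F$. Hence
\[
e\mathrel F(e+\sigma)\iff\sigma\in f(e)
\qquad(e\in D\cap S_0,\ \sigma\in\Gamma).
\]
So two distinct points of $D\cap S_0$ are $F$-equivalent iff they are adjacent
in $R_f$. Take $S=T_\alpha\sq S_0$ as in $(\dag)$. If $R_f$ has no edges inside
$S$ then $F$ is equality on $D\cap S$. Otherwise any two points of $D\cap S$
are joined by an $R_f$-path inside $S$. The path lies in $D$, so the two points
are $F$-equivalent.
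\end{proof}

For $e\in D$, let $<_e$ be the canonical wellordering of $\rL[e]=\rV$, and let
$h_\xi(e)$ be the $\xi$th set in this wellordering.

\begin{definition}\label{invdef}
Let $\approx$ be a parameter-free definable equivalence relation on the
universe. A pair $\langle\xi,S\rangle\in\Ord\times\dP$ is a \emph{code} of a
set $x$ if the set
\[
X=\{e\in D\cap S:h_\xi(e)\approx x\}
\]
is either a singleton or all of $D\cap S$. Order the codes first by $\xi$ and
then by $<_{\rL}$. If $\langle\xi,S\rangle$ is the least code of $x$, put
$\inv(x)=\langle\xi,S,z\rangle$, where $z=e$ if $X=\{e\}$, and $z=\varnothing$
if $X=D\cap S$.
\end{definition}

\begin{theorem}\label{inv}
The map $\inv$ is total and parameter-free definable, and $x\approx y$ iff
$\inv(x)=\inv(y)$. If $\kappa$ is an infinite cardinal, and $\approx$ is
parameter-free definable over $H(\kappa^+)$ and is equality outside
$H(\kappa^+)$, then $\inv\res H(\kappa^+)$ is parameter-free definable over
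$H(\kappa^+)$.
\end{theorem}
\begin{proof}
Let $x=h_\xi(d)$. Apply Theorem~\ref{dich} to the relation
$h_\xi(e)\approx h_\xi(e')$ on $D$. It gives $S$ such that
$\langle\xi,S\rangle$ is a code of $x$. Definability follows from
Lemma~\ref{class}. Clearly $\inv(x)$ depends only on the class of $x$.
Conversely, $\langle\xi,S,z\rangle$ determines this class: it is the class of
$h_\xi(z)$ if $z\ne\varnothing$, and the class of $h_\xi(e)$ for any
$e\in D\cap S$ otherwise.

Finally, $H(\kappa^+)=\rL_{\kappa^+}[e]=\{h_\xi(e):\xi<\kappa^+\}$ for all
$e\in D$, and the map $\langle\xi,e\rangle\mapsto h_\xi(e)$, $\xi<\kappa^+$, is
definable over $H(\kappa^+)$. So are $\dP$ and $D$. This proves the last claim.
\end{proof}

\begin{corollary}\label{corI}
There is a parameter-free definable injection of the universe into
$\Ord\times\dn$. Every lightface analytical equivalence relation on $\dn$ is
reduced to equality by a lightface analytical map $\dn\to\dn$.
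\end{corollary}
\begin{proof}
For the first claim let $\approx$ be equality, and use $<_{\rL}$ to code $\xi$,
$S$ and the truth value of $z=\varnothing$ by one ordinal. For the second, use
$\kappa=\omega$, and replace $\langle\xi,S\rangle$ by the $<_{\rL}$-least real
that codes it. Definability over $\HC$ is the same as analytical definability.
\end{proof}

\subsection{Second-order logic and compact spaces}

Over a domain of infinite cardinality $\kappa$, second-order logic interprets
$H(\kappa^+)$ by means of wellfounded extensional relations. Hence an
isomorphism-invariant property of structures of size $\kappa$ is expressible by
a second-order sentence iff it is parameter-free definable over $H(\kappa^+)$.
Finite structures need no attention below.

\begin{corollary}\label{corII}
Second-order equivalent countable structures are isomorphic. Every complete
second-order sentence is categorical.
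\end{corollary}
\begin{proof}
Apply the second claim of Corollary~\ref{corI} to isomorphism of structures
with domain $\omega$. Each digit of the resulting invariant is expressed by a
second-order sentence. This proves the first claim.

Let $\varphi$ be complete. The statement ``$\varphi$ has a model of smaller
cardinality than the present one'' is second-order, and it fails in a model of
least size. Hence all models of $\varphi$ have the same cardinality $\kappa$.
Apply Theorem~\ref{inv} to isomorphism of structures with domain $\kappa$. The
statement ``my least code is the least among all codes of models of $\varphi$''
is second-order. It holds in some model of $\varphi$, hence in all of them. The
statements ``$z=\varnothing$'' and ``$z(n)=1$'' about the invariant are
second-order too. So all models of $\varphi$ have the same invariant, and they
are isomorphic.
\end{proof}

\begin{theorem}\label{comp}
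A parameter-free definable function chooses a point in each non-empty compact
Hausdorff space.
\end{theorem}
\begin{proof}
Let $\mathcal U$ be the filter on $\omega$ generated by the cofinite sets and
the sets $A_\alpha$. It is definable, and proper by \ref{tower}(a). Every
subset of $\omega$ has the form $f(d)$, so by $(\dag)$ it includes or misses
some $A_\alpha$. Thus $\mathcal U$ is a non-principal ultrafilter.

For $e\in D$, let $e^{(n)}\in D$ be obtained from $e$ by replacing the first
$n$ digits with zeros. Given a space $X$, let $x_n$ be the $<_{e^{(n)}}$-least
point of $X$, and choose the $\mathcal U$-limit of the points $x_n$. If
$e,e'\in D$ then $e^{(n)}=e'^{(n)}$ for all large $n$. So the chosen point does
not depend on $e$.
\end{proof}

\section{Symmetric blocks}\label{ch3}

For an uncountable regular cardinal $\kappa$, we construct a forcing notion
which adds a set $c\in2^\kappa$ and a family of codes invariant under
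translations of $c$. The codes define the orbit of $c$, and they separate the
classes of every invariant equivalence relation on this orbit.

\subsection{The block forcing}\label{block}

\textbf{We argue in $\rL$.} Fix an uncountable regular $\kappa$, so that
$\kappa^{<\kappa}=\kappa$, and put $\theta=\kappa^{++}$. Let $\Delta$ be the
group $2^\kappa$ under addition mod $2$; then $|\Delta|=\kappa^+$. In generic
extensions, $\Delta$ still denotes this constructible set. If
$s\in2^{<\kappa}$ and $\sigma\in\Delta$ then $s+\sigma$ is the string
$s+(\sigma\res\dom s)$.

\begin{definition}
By recursion on $\eta\le\theta$ we define forcing notions $\dB_\eta$ and, for
$\eta<\theta$, $\dB_\eta$-names $\dot E_\eta$ for equivalence relations on
$\Delta$. A condition $q\in\dB_\eta$ consists of a string $s\in2^{<\kappa}$ and
pairs $\langle t_\zeta,f_\zeta\rangle$, $\zeta<\eta$, such that:
\begin{enumerate}
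\item[(1)] the set $\supp q$ of those $\zeta$ with
$\langle t_\zeta,f_\zeta\rangle\ne\langle\varnothing,\varnothing\rangle$ has
size $<\kappa$;
\item[(2)] $t_\zeta\sq2^{<\kappa}$, $f_\zeta$ is a partial function from
$\Delta$ to $2$, and both have size $<\kappa$;
\item[(3)] the restriction $q\res\zeta$ belongs to $\dB_\zeta$, and it forces
$\neg(\sigma\mathrel{\dot E_\zeta}\tau)$ whenever
$f_\zeta(\sigma)\ne f_\zeta(\tau)$.
\end{enumerate}
We let $q'\le q$ iff $s'\supseteq s$ and, for each $\zeta$, we have
$t'_\zeta\supseteq t_\zeta$, $f'_\zeta\supseteq f_\zeta$, and every string in
$t'_\zeta\setminus t_\zeta$ is incomparable with $s'+\sigma$ whenever
$f_\zeta(\sigma)=0$. Put $\dB(\kappa)=\dB_\theta$.
\end{definition}

The names $\dot E_\eta$ are specified below. Whatever they are, the
coordinatewise union of a decreasing sequence of length $<\kappa$ is a lower
bound for it, so $\dB_\eta$ is ${<}\kappa$-closed. If $q'\le q\res\zeta$ in
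$\dB_\zeta$, then $q'$ followed by the remaining coordinates of $q$ is a
condition below $q$. Hence $\dB_\zeta$ is a complete subforcing of $\dB_\eta$.
Also $|\dB_\eta|\le\theta$.

\begin{lemma}\label{cc}
Each $\dB_\eta$ is $\kappa^+$-CC.
\end{lemma}
\begin{proof}
Let $\dot\pi_\zeta$ be a $\dB_\zeta$-name for a map which sends each
$\sigma\in\Delta$ to a fixed representative of its $\dot E_\zeta$-class. Call
$w\sq2^{<\kappa}$ a \emph{label} if $|w|<\kappa$; there are $\kappa$ labels.
Let $\dot g_{\zeta w}$ name the function $\Delta\to2$ whose value at $\sigma$
is $1$ iff $w$ contains an initial segment of $\dot\pi_\zeta(\sigma)$. It is
constant on classes. Any $f_\zeta$ satisfying (3) is forced to be included in
some $\dot g_{\zeta w}$. Indeed, take $\beta<\kappa$ such that distinct
representatives of elements of $\dom f_\zeta$ differ below $\beta$, and let
$w=\{\pi_\zeta(\sigma)\res\beta:f_\zeta(\sigma)=1\}$.

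Given $q$, use closure to find $q=q^0\ge q^1\ge\dots$ and labels $w(n,\zeta)$,
for $\zeta\in\supp q^n$, such that $q^{n+1}\res\zeta$ forces
$f^{q^n}_\zeta\sq\dot g_{\zeta\,w(n,\zeta)}$. Let $\bar q$ be the union of the
$q^n$.

Among $\kappa^+$ conditions, the $\Delta$-system lemma gives two, $p$ and $q$,
such that $\bar p$ and $\bar q$ have the same string $s$ and, for each
$\zeta\in\supp\bar p\cap\supp\bar q$, the same set $t_\zeta$ and the same
partial function $n\mapsto w(n,\zeta)$. Let $r$ be the coordinatewise union of
$\bar p$ and $\bar q$. By induction on $\zeta$, $r\res\zeta$ is a condition
below $\bar p\res\zeta$ and $\bar q\res\zeta$. Only (3) at a common coordinate
$\zeta$ needs checking. For all large $n$, $r\res\zeta$ forces
$f^{p^n}_\zeta\cup f^{q^n}_\zeta\sq\dot g_{\zeta\,w(n,\zeta)}$. So
$f^{\bar p}_\zeta\cup f^{\bar q}_\zeta$ is a function, and it is forced to be
constant on classes. Thus $p$ and $q$ are compatible.
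\end{proof}

An element $\gamma\in\Delta$ acts on conditions as follows: $\gamma q$ has the
string $s+\gamma$, the same sets $t_\zeta$, and the functions
$\sigma\mapsto f_\zeta(\sigma+\gamma)$. A name $\dot E$ for an equivalence
relation on $\Delta$ is \emph{equivariant} if, for all $q,\gamma,\sigma,\tau$,
\[
q\Vdash\sigma\mathrel{\dot E}\tau\iff
\gamma q\Vdash(\sigma+\gamma)\mathrel{\dot E}(\tau+\gamma).
\]
If the names $\dot E_\zeta$, $\zeta<\eta$, are equivariant, then $\Delta$ acts
on $\dB_\eta$ by automorphisms.

By Lemma~\ref{cc} and GCH, each $\dB_\eta$ has at most $\theta$ nice names for
subsets of $\Delta\times\Delta$, and each nice $\dB_\theta$-name of this kind
is a $\dB_\eta$-name for some $\eta<\theta$. So the usual bookkeeping lets us
choose the names in such a way that:
\begin{enumerate}
\item[(4)] every $\dot E_\eta$ is equivariant, and every equivariant
$\dB_\theta$-name is forced equal to $\dot E_\eta$ for unboundedly many
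$\eta<\theta$.
\end{enumerate}
(The name of equality is used at idle steps.) All choices are
$<_{\rL}$-least.

\begin{corollary}\label{rec}
For every $q\in\dB(\kappa)$ there is $\gamma\ne0$ such that $q$ and $\gamma q$
are compatible.
\end{corollary}
\begin{proof}
By Lemma~\ref{cc}, $\gamma'q$ and $\gamma''q$ are compatible for some
$\gamma'\ne\gamma''$. Take $\gamma=\gamma'+\gamma''$.
\end{proof}

\subsection{Extensions by a block}

Let $G\sq\dB(\kappa)$ be generic over $\rL$. Let $c$, $W_\eta$, $Z_\eta$ be the
unions of, respectively, the strings $s$, the sets $t_\eta$, and the functions
$f_\eta$ over all conditions in $G$. Let $E_\eta$ be the value of
$\dot E_\eta$. Note that the generic filter $\gamma G$ gives $c+\gamma$ and
\emph{the same} sets $W_\eta$. Say that $W_\eta$ \emph{almost avoids}
$x\in2^\kappa$ if the lengths of initial segments of $x$ in $W_\eta$ are
bounded in $\kappa$.

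\begin{lemma}\label{gen}
\begin{enumerate}
\item[\rm(i)] $Z_\eta:\Delta\to2$ is total and constant on $E_\eta$-classes,
and $Z_\eta(\sigma)=0$ iff $W_\eta$ almost avoids $c+\sigma$.
\item[\rm(ii)] If $x\in2^\kappa\cap\rL[G]$, then $x\in c+\Delta$ iff $W_\eta$
almost avoids $x$ for unboundedly many $\eta<\theta$.
\item[\rm(iii)] If $E$ is the value of an equivariant name and
$\neg(\sigma\mathrel E\tau)$, then there is $\eta$ with $E_\eta=E$,
$Z_\eta(\sigma)=0$ and $Z_\eta(\tau)=1$.
\item[\rm(iv)] $G$ is definable, by a fixed formula, from $c$ and
$\langle W_\eta\rangle_{\eta<\theta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Given $q$ and $\sigma$, extend $q\res\eta$ to decide
$\sigma\mathrel{\dot E_\eta}\tau$ for all $\tau\in\dom f_\eta$. If $\sigma$ is
equivalent to some such $\tau$, give it the value $f_\eta(\tau)$; otherwise any
value will do. So $Z_\eta$ is total, and it is constant on classes by (3). If
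$q\in G$ and $f_\eta(\sigma)=0$, then all initial segments of $c+\sigma$ in
$W_\eta$ belong to $t_\eta$.

For the converse we use the following density argument. Let $\dot x$ be a
$\dB_\eta$-name for an element of $2^\kappa$, and let $q\res\eta$ force
$\dot x\ne\dot c+\tau$ for each $\tau$ with $f_\eta(\tau)=0$. By closure,
extend $q\res\eta$ to a condition, with string $s'$, which decides an
arbitrarily long initial segment $u$ of $\dot x$ incomparable with $s'+\tau$
for all these $\tau$. Then $u$ can be added to $t_\eta$. Applied to
$\dot x=\dot c+\sigma$ where $f_\eta(\sigma)=1$, this completes (i).

(ii) For each $\sigma$ we have $Z_\eta(\sigma)=0$ for unboundedly many $\eta$,
by density. If $x\notin c+\Delta$ then, by Lemma~\ref{cc}, $x$ has a
$\dB_\eta$-name for all large $\eta$. By the argument just given, $W_\eta$ does
not almost avoid $x$ for these $\eta$.

(iii) Let $q$ force $\neg(\sigma\mathrel{\dot E}\tau)$. By (4) there is $\eta$
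above $\supp q$ with $\dot E_\eta=\dot E$. Extend $q$ by
$f_\eta=\{\langle\sigma,0\rangle,\langle\tau,1\rangle\}$.

(iv) The functions $Z_\eta$ are recovered by (i). We claim that $q\in G$ iff
$s\subset c$ and, for all $\eta$, we have $t_\eta\sq W_\eta$,
$f_\eta\sq Z_\eta$, and no string in $W_\eta\setminus t_\eta$ is an initial
segment of $c+\sigma$ with $f_\eta(\sigma)=0$. The condition is clearly
necessary. Suppose that it holds. By closure and genericity, some $q'\in G$ has
all its components including those of $q$. Lengthen its string along $c$ until
it is longer than all strings in the sets $t'_\eta$. The resulting condition is
still in $G$, and it extends $q$.
\end{proof}

We shall also use a well-known fact. Suppose that $M[g]$ is an extension of $M$
by a forcing of size $<\kappa$, where $\kappa$ is regular in $M$. Then
\begin{enumerate}
\item[$(\ddag)$] if $x\in2^\kappa\cap M[g]$ has all its proper initial segments
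in $M$, then $x\in M$.
\end{enumerate}
Indeed, a single condition in $g$ decides unboundedly many of these segments.

\section{The second model}\label{ch4}

We force with a proper class of blocks and pass to an inner model in which all
invariant information is $\OD$. Then the generic parameters are eliminated from
definitions one by one. Throughout, the ground model is a countable model of
$\ZFC+\rV=\rL$ \textbf{with no inaccessible cardinals}, denoted by $\rL$. Such
a model exists if $\ZFC$ is consistent.

\subsection{The product and the coding}

In $\rL$, put $\kappa_\xi=\aleph_{4\cdot\xi+3}$. The $\xi$th factor is the
block $\dB(\kappa_\xi)$ if $\xi$ is even, and the Cohen forcing
$2^{<\kappa_\xi}$ if $\xi$ is odd. Let $\dQ$ be the product of all factors,
with arbitrary set supports. For every $\xi$ we have
$\dQ=\dQ_{<\xi}\times\dQ_{\ge\xi}$, where
$|\dQ_{<\xi}|\le\aleph_{4\cdot\xi+1}<\kappa_\xi$ and $\dQ_{\ge\xi}$ is
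${<}\kappa_\xi$-closed.

Let $G\sq\dQ$ be generic, with factors $G_\xi$. The standard analysis of Easton
products \cite[Chapter 15]{jech} shows that the forcing theorem and $\ZFC$ hold
for $\rL[G]$ with $G$ as a predicate, and that
\begin{equation}\label{low}
\text{every sequence of ordinals of length $<\kappa_\xi$ in $\rL[G]$ belongs to
$\rL[G\res\xi]$.}
\end{equation}
In particular no countable sequences of ordinals are added. The same holds if
one factor is omitted.

For even $\xi$, write $\Delta_\xi$, $c_\xi$, $W^\xi_\eta$ for the objects of
Chapter~\ref{ch3}, and put $D_\xi=c_\xi+\Delta_\xi$. For odd $\xi$, let
$k_\xi\sq\kappa_\xi$ be the Cohen generic set. We write $c\res\lambda$ for
$\langle c_\xi:\xi<\lambda\text{ even}\rangle$, and $c\res[\alpha,\lambda)$ for
its part from $\alpha$ on.

\begin{definition}
Let $\mathcal H\sq\rL$ be the class consisting of:
\begin{itemize}
\item[$-$] all triples $\langle\xi,\eta,u\rangle$ with $\xi$ even and
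$u\in W^\xi_\eta$;
\item[$-$] all \emph{germ tests}, that is, constructible sequences
$\langle\xi_n,u_n\rangle_{n<\omega}$, where $\xi_0<\xi_1<\dots$ are even,
$u_n\in2^{<\kappa_{\xi_n}}$, and $u_n\subset c_{\xi_n}$ for all but finitely
many $n$.
\end{itemize}
Let $H\sq\Ord$ be the class of $<_{\rL}$-indices of elements of $\mathcal H$.
With $\langle\alpha,\beta\rangle$ denoting G\"odel's pairing, define a class
$I$ of odd ordinals by recursion:
\[
2\cdot\langle\alpha,\beta\rangle+1\in I\iff
(\alpha=0\text{ and }\beta\in H)\ \text{ or }\
(\alpha\in I\text{ and }\beta\in k_\alpha).
\]
Finally let $N=\bigcup_{\lambda\in\Ord}N_\lambda$, where
\[
N_\lambda=\rL\bigl[\langle G_\xi:\xi<\lambda\text{ even}\rangle,\
\langle k_\alpha:\alpha\in I\cap\lambda\rangle\bigr].
\]
\end{definition}

The models $N_\lambda$ increase with $\lambda$. So $N$ is transitive, closed
under the G\"odel operations, and almost universal in $\rL[G]$. By
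\cite[Theorem 13.9]{jech}, $N\models\ZF$. Each set in $N$ has a wellordering in
some $N_\lambda$, so $N\models\ZFC$. \textbf{From now on, $\OD$, $\Psi$ and
discernibility are understood in the sense of $N$.}

\begin{lemma}\label{def}
The classes $I$, $\mathcal H$, and the maps $\alpha\mapsto k_\alpha$
$(\alpha\in I)$ and $\xi\mapsto D_\xi$ are parameter-free definable in $N$.
Every set in $N$ is $\OD(c\res\lambda)$ for some $\lambda$.
\end{lemma}
\begin{proof}
We claim that an odd $\xi$ is in $I$ iff $N$ contains a non-constructible
subset of $\kappa_\xi$ whose proper initial segments are all constructible. If
$\xi\in I$ then $k_\xi$ is such a set. If $\xi\notin I$ then the recursion
defining $I$ never consults $k_\xi$, so $N$ is included in the extension by the
product with the $\xi$th factor omitted. There all subsets of $\kappa_\xi$
belong to $\rL[G\res\xi]$, and $(\ddag)$ shows that there is no such set.

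Thus $I$ is definable. Then so are $\mathcal H$, the sets $k_\alpha$,
$\alpha\in I$, and the sets $W^\xi_\eta$. Let $\xi$ be even. If
$x\in2^{\kappa_\xi}\cap N$ has all its proper initial segments in $\rL$, then
$x\in\rL[G_\xi][G\res\xi]$ by \eqref{low}, and so $x\in\rL[G_\xi]$ by
$(\ddag)$. Therefore $D_\xi$ is the set of all such $x$ which are almost
avoided by $W^\xi_\eta$ for unboundedly many $\eta$, by Lemma~\ref{gen}(ii).

By Lemma~\ref{gen}(iv), the sequences that generate $N_\lambda$ are definable
from $c\res\lambda$ and $\lambda$. Hence every set in $N_\lambda$ is
$\OD(c\res\lambda)$.
\end{proof}

\subsection{Symmetries}

Let $\Delta^*$ be the direct sum of the groups $\Delta_\xi$, so that its
elements have \emph{finite} support. It acts on $\dQ$ coordinatewise. Replacing
$G$ by $\gamma G$, $\gamma\in\Delta^*$, does not change the sets $W^\xi_\eta$,
the sets $k_\alpha$, or the class of germ tests. Hence \emph{$\gamma G$ gives
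the same model $N$}.

Let $\mathcal D_\lambda$ be the set of all sequences $c\res\lambda+\gamma$,
where $\gamma\in\Delta^*$ is supported below $\lambda$.

\begin{lemma}\label{orbit}
Each set $\mathcal D_\lambda$ is $\OD$.
\end{lemma}
\begin{proof}
Let $e\in N$ be a sequence with $e_\xi\in D_\xi$ for all even $\xi<\lambda$. We
claim that $e\in\mathcal D_\lambda$ iff every germ test
$\langle\xi_n,u_n\rangle_{n<\omega}$ with all $\xi_n<\lambda$ satisfies
$u_n\subset e_{\xi_n}$ for all but finitely many $n$. Necessity is clear.
Suppose that $e_{\xi_n}\ne c_{\xi_n}$ for some $\xi_0<\xi_1<\dots$. Choose
proper initial segments $u_n\subset c_{\xi_n}$ with
$u_n\not\subset e_{\xi_n}$. The sequence $\langle\xi_n,u_n\rangle_{n<\omega}$
is constructible by \eqref{low}, so it is a germ test which $e$ fails.
\end{proof}

\begin{lemma}\label{lowset}
If $x\in N$ is a subset of $\rL$ and $x\in\rL[G\res\xi]$, then $x$ is
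$\OD(c\res\xi)$.
\end{lemma}
\begin{proof}
Let $\dot x$ be a $\dQ_{<\xi}$-name for $x$. By Lemma~\ref{def},
$x=\Psi(\nu,c\res\lambda_0)$ for some $\nu,\lambda_0$. Let $p\in G$ force this
equality for $\dot x$. Take $\lambda\ge\lambda_0,\xi$ above the support of $p$.

Let $X$ be the set of all $e=c\res\lambda+\gamma\in\mathcal D_\lambda$ such
that $e\res\xi=c\res\xi$ and $p\in\gamma G$. The last requirement concerns only
even coordinates $\zeta$, and $(\gamma G)_\zeta$ is obtained from $e_\zeta$ by
the formula of Lemma~\ref{gen}(iv). Hence $X$ is $\OD(c\res\xi)$, by
Lemma~\ref{orbit}. It contains $c\res\lambda$. If $e\in X$, then $\gamma G$
contains $p$, gives the same model $N$, and gives $\dot x$ the same value. So
$x=\Psi(\nu,e\res\lambda_0)$ for every $e\in X$. This defines $x$ from
$c\res\xi$ and ordinals.
\end{proof}

\begin{lemma}\label{nonod}
If $\xi$ is even then $c_\xi$ is not $\OD(c\res\xi)$.
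\end{lemma}
\begin{proof}
Suppose that $p\in G$ forces $c_\xi=\Psi(\nu,c\res\xi)$. By
Corollary~\ref{rec}, the conditions which lie below $\gamma p$ for some
$\gamma\in\Delta_\xi\setminus\{0\}$ are dense below $p$. So $p\in\gamma G$ for
some such $\gamma$. The filter $\gamma G$ gives the same $N$ and the same
$c\res\xi$. Hence $c_\xi+\gamma=\Psi(\nu,c\res\xi)=c_\xi$, a contradiction.
\end{proof}

\subsection{Elimination of the generic parameters}

The next lemma takes the place of Theorem~\ref{dich}.

\begin{lemma}\label{sub}
Let $\xi$ be even. Any two distinct subsets $Y,Y'\in N$ of $D_\xi$ are
discernible over $c\res\xi$.
\end{lemma}
\begin{proof}
Write $\kappa$, $\Delta$, $\dB$, $Z_\eta$, $E_\eta$ for the objects of the
$\xi$th block. The set $\{\sigma\in\Delta:c_\xi+\sigma\in Y\}$ belongs to
$\rL[G\res(\xi+1)]$ by \eqref{low}. So by Lemma~\ref{lowset}, $Y=h(c_\xi)$,
where $h(e)=\Psi(\nu,\langle c\res\xi,e\rangle)$ for a suitable $\nu$. If $Y'$
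is not in the $\OD(c\res\xi)$ set $h[D_\xi]$ then we are done. So let
$Y'=h(c_\xi+\tau)$, $\tau\in\Delta$. Consider the equivalence relation
\[
\sigma\mathrel E\sigma'\iff h(c_\xi+\sigma)=h(c_\xi+\sigma')
\]
on $\Delta$, and let $\dot E$ be the $\dQ$-name given by this definition. The
action of $\Delta$ preserves $N$ and $c\res\xi$, hence $h$. Therefore $\dot E$
satisfies the equivariance condition of Section~\ref{block}.

We reduce $\dot E$ to $\dB$-names. Write
$\dQ=\dQ_{<\xi}\times\dB\times\dQ_{>\xi}$. By closure of the last factor, there
is $r\in G\cap\dQ_{>\xi}$ such that, for all $\sigma,\sigma'$, the pairs
$\langle p,q\rangle$ for which $\langle p,q,r\rangle$ decides
$\sigma\mathrel{\dot E}\sigma'$ are dense in $\dQ_{<\xi}\times\dB$. For
$p\in\dQ_{<\xi}$, define a $\dB$-name $\dot F_p$ by
\[
q\Vdash\sigma\mathrel{\dot F_p}\sigma'\iff
\langle p,q,r\rangle\Vdash\sigma\mathrel{\dot E}\sigma'.
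\]
This is a name for an equivalence relation. It is equivariant, since $\Delta$
fixes $p$ and $r$. Let $F_p\in\rL[G_\xi]$ be its value. By the choice of $r$,
\[
\textstyle E=\bigcup_{p\in G\res\xi}F_p .
\]

Work in $\rL[G_\xi]$. For each $p\in\dQ_{<\xi}$ with $\neg(0\mathrel{F_p}\tau)$,
use Lemma~\ref{gen}(iii) to choose $\eta(p)$ such that $E_{\eta(p)}=F_p$,
$Z_{\eta(p)}(0)=0$ and $Z_{\eta(p)}(\tau)=1$. As $Y\ne Y'$, the ordinal
$\eta(p)$ is defined for all $p\in G\res\xi$. The set $J$ of all $\eta(p)$ has
size $<\kappa$, so $J\in\rL$. Hence, by Lemma~\ref{gen}(i), the set
\[
U=\{c_\xi+\sigma:Z_\eta(\sigma)=0\text{ for all }\eta\in J\}
=\{e\in D_\xi:W^\xi_\eta\text{ almost avoids }e\text{ for all }\eta\in J\}
\]
is $\OD$. Then $h[U]$ is $\OD(c\res\xi)$, and it contains $Y$.

Suppose that $Y'=h(c_\xi+\sigma)$ with $c_\xi+\sigma\in U$. Then
$\sigma\mathrel E\tau$, so $\sigma\mathrel{F_p}\tau$ for some $p\in G\res\xi$.
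But $Z_{\eta(p)}$ is constant on $F_p$-classes, and it takes the value $0$ at
$\sigma$ and $1$ at $\tau$. Thus $Y'\notin h[U]$.
\end{proof}

\begin{theorem}\label{elim}
It is true in $N$ that, for every ordinal $\lambda$ and every set $a$, any two
sets discernible over $\langle a,c\res\lambda\rangle$ are discernible over $a$.
\end{theorem}
\begin{proof}
We use induction on $\lambda$, for all $a$ at once. Let $x,y$ be discernible
over $\langle a,c\res\lambda\rangle$. There is nothing to prove if $\lambda=0$
or if $\lambda$ is the successor of an odd ordinal.

\emph{Case 1: $\lambda=\xi+1$ with $\xi$ even.} For a suitable $\nu$, the sets
\[
Y_z=\{e\in D_\xi:z\in\Psi(\nu,\langle a,c\res\xi,e\rangle)\}
\]
satisfy $c_\xi\in Y_x\setminus Y_y$. By Lemma~\ref{sub}, some $\OD(c\res\xi)$
set $X$ contains $Y_x$ but not $Y_y$. The property $Y_z\in X$ distinguishes $x$
from $y$ over $\langle a,c\res\xi\rangle$. Apply the inductive hypothesis.

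\emph{Case 2: $\lambda$ is a limit ordinal.} In $\rL$, let $\mu$ be the
cofinality of $\lambda$, and let $\langle\lambda_i\rangle_{i<\mu}$ be an
increasing cofinal sequence. As $\rL$ has no inaccessible cardinals,
$\mu<\kappa_\xi$ for some $\xi<\lambda$.

Put $t_i=c\res[\lambda_i,\lambda)$. The sets $x,y$ are discernible over
$\langle\langle a,t_i\rangle,c\res\lambda_i\rangle$. By the inductive
hypothesis for $\lambda_i$, they are discernible over $\langle a,t_i\rangle$.
Let $\nu_i$ be the least ordinal such that $\Psi(\nu_i,\langle a,t_i\rangle)$
contains $x$ but not $y$. The sequence $\langle\nu_i\rangle_{i<\mu}$ belongs to
$N$, and to $\rL[G\res\xi]$ by \eqref{low}. So it is $\OD(c\res\xi)$ by
Lemma~\ref{lowset}. Consider the following property of a set $z$:
\[
\text{for every }e\in\mathcal D_\lambda,\quad
z\in\Psi\bigl(\nu_i,\langle a,e\res[\lambda_i,\lambda)\rangle\bigr)
\text{ for all sufficiently large }i<\mu.
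\]
By Lemma~\ref{orbit}, it is definable from $a$, $c\res\xi$ and ordinals. Each
$e\in\mathcal D_\lambda$ satisfies $e\res[\lambda_i,\lambda)=t_i$ for all large
$i$. Hence $x$ has the property and $y$ does not. It remains to apply the
inductive hypothesis for $\xi$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{mt}]
Take the model $\rL[d]$ of Chapter~\ref{ch2}. The forcing is CCC by
Lemma~\ref{ccc}. Items (I) and (II) hold by Corollaries \ref{corI} and
\ref{corII}. Item (III) is Theorem~\ref{comp}, applied to Stone spaces in the
case of Boolean algebras. Item (IV) is Lemma~\ref{class}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt2}]
Take the model $N$. Let $x\ne y$ belong to $N$. By Lemma~\ref{def}, $\{x\}$ is
$\OD(c\res\lambda)$ for some $\lambda$, so $x,y$ are discernible over
$c\res\lambda$. By Theorem~\ref{elim} they are discernible, and $\LM$ follows
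by Lemma~\ref{dis}. If $a\in N$ then $a$ is $\OD(c\res\xi)$ for some even
$\xi$, and $c_\xi\notin\OD(a)$ by Lemma~\ref{nonod}. This proves (II). Item
(III) follows from \eqref{low}.
\end{proof}

In both models the reals have a wellordering definable from a real, and the
basis theorem fails in the first one. So the following questions remain.

\begin{question}
Is $\ZFC+\LM$ consistent with the absence of a wellordering of the reals
definable from ordinals and a real?
\end{question}

\begin{question}
Does some generic extension of $\rL$ satisfy both $\LM$ and the full basis
theorem, and have no $\OD$ wellordering of the reals?
\end{question}

\end{document}
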